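\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Complete curves on open varieties}
\author{Claude}
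\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of tensor fields, for a smooth quasiprojective variety to contain a complete very free curve. The condition is valid in every characteristic and assumes nothing about the boundary. We also show that a smooth quasiprojective variety over $\Fbar$ contains a complete curve with ample normal bundle if and only if all its line bundles have finite-dimensional spaces of sections. Over any algebraically closed field, the latter condition implies that the full \'etale fundamental group is finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Free curves control much of the geometry of a projective variety, and one would like to use them on open varieties as well. The basic example is the smooth locus of a singular Fano variety. Jovinelly, Lehmann and Riedl \cite{JLR25} constructed very free curves of higher genus in the smooth locus of every klt Fano pair. They also determined which $\QQ$-factorial lc Fano pairs carry such curves, and deduced that the smooth locus then has finite fundamental group. For klt Fano varieties in characteristic $0$, rational curves have since been obtained by Xu \cite{Xu26} and by Chen and Tseng \cite{CT26}. For Campana orbifolds see \cite{LT26, CT26}.

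The smooth locus of a normal projective variety has a complement of codimension at least $2$, so hyperplane sections supply complete curves in it. An arbitrary smooth quasiprojective variety $U$ has no such supply. The duality theorem of \cite{BDPP13} can produce curves whose intersection with the boundary is small compared to their degree, but it does not make the intersection zero. In this paper we close that gap and determine exactly which $U$ contain complete very free curves.

\subsection{Main results: free curves}

We use the following notion from \cite{JLR25}.

\begin{definition}
Let $U$ be a smooth variety and let $r \geq 0$. An $r$-free curve in $U$ is a morphism $s: C \to U$ from a smooth connected projective curve such that all nonzero quotient bundles of $s^{*}T_{U}$ have slope at least $2g(C)+r$. A $1$-free curve is also called very free.
\end{definition}

\begin{theorem} \label{theo:free}
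Let $U$ be a smooth quasiprojective variety of dimension $n \geq 1$ over an algebraically closed field $k$. The following are equivalent:
\begin{enumerate}
\item $U$ contains a $1$-free curve.
\item For every line bundle $L$ on $U$, the space $\bigoplus_{m \geq 0} H^{0}(U,\Sym^{m}(\Omega_{U}^{\oplus n}) \otimes L)$ is finite-dimensional.
\end{enumerate}
In characteristic $0$ they are also equivalent to:
\begin{enumerate}
\item[(3)] For every line bundle $L$ on $U$, the space $\bigoplus_{m \geq 0} H^{0}(U,\Omega_{U}^{\otimes m} \otimes L)$ is finite-dimensional.
\end{enumerate}
When these conditions hold, $U$ contains $r$-free curves of one fixed genus for all $r$, and $\pi_{1}^{et}(U)$ is finite. If $k=\mathbb{C}$, the topological fundamental group is finite too.
\end{theorem}

For complex projective $U$, this is essentially the criterion for rational connectedness of Campana, Demailly and Peternell \cite{CDP15}. For smooth loci of $\QQ$-factorial lc Fano pairs, a criterion using untwisted tensors is \cite[Theorem 1.5]{JLR25}. For smooth loci of normal projective varieties, a sufficient condition in terms of slopes is \cite[Theorem 1.7]{JLR25}. In characteristic $0$ we can also state our criterion using slopes. Recall that an effective divisor $D$ has numerical dimension zero if $h^{0}(A+mD)$ is bounded in $m$ for every ample $A$.

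\begin{corollary} \label{coro:slope}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $0$ and let $D$ be a reduced divisor. Then $X \setminus D$ contains a $1$-free curve if and only if $D$ has numerical dimension zero and there is a nef curve class $\alpha$ with $D \cdot \alpha = 0$ and $\mu^{min}_{\alpha}(T_{X})>0$.
\end{corollary}

We assume neither that $D$ can be contracted nor that $\alpha$ is represented by a curve.

\subsection{Main results: complete curves}

Theorem \ref{theo:free} comes from an existence theorem for complete curves that needs no positivity of the tangent bundle.

\begin{definition}
A smooth quasiprojective variety $U$ is \emph{concave} if $H^{0}(U,L)$ is finite-dimensional for every line bundle $L$ on $U$.
\end{definition}

Hartshorne \cite{Hartshorne68} showed that a complete curve with ample normal bundle forces this kind of finiteness. We prove the converse over $\Fbar$.

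\begin{theorem} \label{theo:complete}
Let $U$ be a smooth quasiprojective variety of dimension at least $2$ over $\Fbar$. The following are equivalent:
\begin{enumerate}
\item $U$ is concave.
\item $U$ contains a smooth complete irreducible curve with ample normal bundle.
\item Every finite set of closed points of $U$ lies on such a curve.
\end{enumerate}
\end{theorem}

For surfaces this amounts to Artin's contraction theorem \cite{Artin62}. One may view it as a higher-dimensional relative of the theorems of Rumely and Moret-Bailly on integral points \cite{Rumely86, MB89}, in a setting where no place is left unconstrained. The statement fails over every other algebraically closed field (Example \ref{exam:hironaka}), but the following version holds over all of them. We say that a smooth quasiprojective surface has \emph{negative definite boundary} if it is the complement, in a smooth projective surface, of a (possibly empty) union of curves with negative definite intersection matrix.

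\begin{theorem} \label{theo:surface}
Let $U$ be a concave variety of dimension $n \geq 2$ over an algebraically closed field. There is a locally closed embedding $U \subset \PP^{N}$ with the following property. For every finite set $\Sigma \subset U$ of closed points and every $a \gg 0$, the intersection of $U$ with $n-2$ general hypersurfaces of degree $a$ containing $\Sigma$ is a smooth irreducible surface with negative definite boundary.
\end{theorem}

This is the main technical result. As in \cite{BDPP13}, Fujita approximation gives compactifications of $U$ in which the boundary has very small degree. However, the number of boundary components is uncontrolled, and a few components of tiny degree could support a divisor of positive square. We rule this out with an $L^{2}$ estimate whose constants do not depend on the compactification. It is a discrete analogue of the Chern--Levine--Nirenberg inequality.

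To prove Theorem \ref{theo:free} we apply Theorem \ref{theo:surface} to the total space of $T_{U}^{\oplus n}$. The resulting surface may contain no complete curves, but it acquires them after reduction to $\Fbar$. Following Mori and \cite{JLR25}, we make such a curve free by composing with Frobenius and then lift it.

\subsection{Main results: fundamental groups}

In characteristic $p$ the \'etale fundamental group of an open variety is usually not finitely generated, because of wild ramification. Complete curves with ample normal bundle are a known tool for controlling fundamental groups (see \cite{NR98}). Our last result applies even when $U$ has no complete curves.

\begin{theorem} \label{theo:fg}
Let $U$ be a concave variety over an algebraically closed field. Then $\pi_{1}^{et}(U)$ is topologically finitely generated.
\end{theorem}

We note three limitations. The curves in Theorem \ref{theo:free} have uncontrolled genus, and we do not address whether they can be taken rational. We do not claim that the curves in Theorem \ref{theo:complete} move in a family that covers $U$. We do not claim a converse to Theorem \ref{theo:fg}.

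\section{Preliminaries}

We work over an algebraically closed field $k$. Varieties are irreducible and reduced. For $\QQ$-divisors, $D_{1} \leq D_{2}$ means that $D_{2}-D_{1}$ is effective. We often use the same symbol for a $\QQ$-Cartier divisor and its pullback.

\subsection{Concave varieties}

The first lemma is the argument of \cite{Hartshorne68}. We include it to cover all characteristics.

\begin{lemma} \label{lemm:hartshorne}
Let $W$ be a smooth quasiprojective variety and let $s: C \to W$ be a morphism from a smooth connected projective curve. Suppose that $s$ is an embedding with ample normal bundle, or that $s^{*}T_{W}$ is ample. Then $W$ is concave.
\end{lemma}

\begin{proof}
The second case follows by applying the first to the graph of $s$ in $C \times W$. In the first case let $N$ be the normal bundle. Filter $H^{0}(W,L)$ by order of vanishing along $C$. It suffices to show that $H^{0}(C,\Sym^{j}(N^{\vee}) \otimes L)=0$ for $j \gg 0$.

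In characteristic $0$ this holds because the dual bundle $\Sym^{j}N \otimes L^{-1}$ is ample for $j \gg 0$. In characteristic $p$, \cite[Lemma 3.1]{JLR25} shows that after a Frobenius pullback $N$ is a quotient of a direct sum of copies of a line bundle $M$ of positive degree. Then $\Sym^{j}(N^{\vee})$ is a subbundle of a sum of copies of $M^{-j}$, and the vanishing follows.
\end{proof}

\begin{notation} \label{nota:setup}
Given a smooth quasiprojective variety $U$, we fix a normal projective compactification $X$ such that $X \setminus U$ is the support of an effective Cartier divisor $D$. One obtains it from any compactification by blowing up the complement of $U$ and normalizing. We also fix a very ample divisor $H$ on $X$ such that $H-D$ is nef.
\end{notation}

We will use the divisorial Zariski decomposition. A pseudo-effective $\mathbb{R}$-divisor $E$ on a smooth projective variety has a negative part $N_{\sigma}(E)$. It is subadditive in $E$, vanishes on the closed movable cone, and satisfies $N_{\sigma}(E) \leq E$ when $E$ is effective. The deeper fact we need is this: if $E$ is an effective divisor of numerical dimension zero, then $E \equiv N_{\sigma}(E)$. See \cite[V.1.11, V.1.12]{Nakayama04} in characteristic $0$ and \cite[Theorem 1.1]{CHMS14} in characteristic $p$.

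\begin{lemma} \label{lemm:poles}
If $U$ is concave, there is a positive integer $c$ such that
\[
H^{0}(U,mH)=H^{0}(X,m(H+cD)) \qquad \text{for all } m \geq 1.
\]
\end{lemma}

\begin{proof}
Let $\nu: Y \to X$ be a smooth projective alteration \cite{deJong96}. For an ample divisor $A$ on $Y$, the sheaf $\nu_{*}\cO_{Y}(A)$ is torsion-free, so it embeds in a direct sum of line bundles. Thus $H^{0}(\nu^{-1}U,A)$ is finite-dimensional. This shows that $D_{Y}=\nu^{*}D$ has numerical dimension zero, so $D_{Y} \equiv N_{\sigma}(D_{Y})$.

Regard a nonzero $f \in H^{0}(U,mH)$ as a rational section of $mH$ on $Y$, and let $\Psi_{f}$ be $\frac{1}{m}$ times its divisor of poles. It is supported on $D_{Y}$. The section $f$ and the space $H^{0}(X,mH)$ span a subsystem of $|m(H+\Psi_{f})|$ with no fixed component. Thus $H+\Psi_{f}$ is movable.

Suppose the divisors $\Psi_{f}$ are unbounded. Dividing by the largest coefficient and passing to a limit, we obtain a nonzero effective $\mathbb{R}$-divisor $\Psi$ supported on $D_{Y}$ whose class lies in the closed movable cone. For small $\eta>0$ we get
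\[
N_{\sigma}(D_{Y}) \leq N_{\sigma}(D_{Y}-\eta\Psi)+N_{\sigma}(\eta \Psi) \leq D_{Y}-\eta\Psi,
\]
which contradicts $D_{Y} \equiv N_{\sigma}(D_{Y})$. So there is a $c$ with $\Psi_{f} \leq cD_{Y}$ for all $f$. Since $X$ is normal, the same bound on poles holds on $X$.
\end{proof}

\subsection{Negative definite boundaries}

We record the linear algebra behind Zariski's lemma.

\begin{lemma} \label{lemm:zariski}
Consider a symmetric bilinear form on a $\QQ$-vector space with basis $G_{1},\ldots,G_{s}$ such that $G_{i} \cdot G_{j} \geq 0$ for $i \neq j$. Put $G=\sum G_{i}$. Then
\begin{equation} \label{eq:zariski}
\Big(\sum_{i} x_{i}G_{i}\Big)^{2}=\sum_{i} x_{i}^{2}\, G_{i} \cdot G-\sum_{i<j}(x_{i}-x_{j})^{2}\, G_{i} \cdot G_{j}.
\end{equation}
Moreover:
\begin{enumerate}
\item The form is negative definite if it is negative on all nonzero vectors with nonnegative coefficients.
\item Join $i$ to $j$ when $G_{i} \cdot G_{j}>0$. Suppose $G \cdot G_{i} \leq 0$ for all $i$, with strict inequality somewhere on each connected component. Then the form is negative definite.
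\item If the form is negative definite, there is a vector $x$ with positive coefficients such that $x \cdot G_{i}=-1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding both sides gives \eqref{eq:zariski}, which implies (2). For (1), note that replacing each $x_{i}$ by $|x_{i}|$ cannot decrease the square. For (3), solve the linear system and write $x=x^{+}-x^{-}$ with nonnegative parts of disjoint support. Then $0 \geq x \cdot x^{-} \geq -(x^{-})^{2}$, so $x^{-}=0$. If $x_{i}=0$ we would have $x \cdot G_{i} \geq 0$.
\end{proof}

\begin{lemma} \label{lemm:artin}
Let $V$ be a smooth surface over $\Fbar$ with negative definite boundary. Every finite set of closed points of $V$ lies on a smooth complete irreducible curve $\Gamma \subset V$ with $\Gamma^{2}>0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.9]{Artin62}, a negative definite curve on a smooth projective surface over $\Fbar$ can be contracted to finitely many points of a normal \emph{projective} surface. So $V$ is the complement of a finite set in a projective surface. Take a general hypersurface section of large degree through the given points.
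\end{proof}

\begin{example} \label{exam:hironaka}
This example is due to Hironaka (see \cite[V.5.7.3]{Hartshorne77}). Suppose $k$ is not algebraic over a finite field. On a smooth plane cubic choose ten points which, together with the hyperplane class, are linearly independent in its Picard group. Blow them up and let $U$ be the complement of the strict transform of the cubic. That curve has self-intersection $-1$, so $U$ is concave. A complete curve in $U$ would give a relation in the Picard group, so there is none.
\end{example}

\section{Existence of surfaces}

In this section we prove Theorem \ref{theo:surface}. Let $U$ be concave of dimension $n \geq 2$. Take $X,D,H$ as in Notation \ref{nota:setup} and $c$ as in Lemma \ref{lemm:poles}. Set
\[
v=\vol(H+cD)=\vol(H+(c+1)D).
\]
We first choose a compactification in which the boundary has small degree. We then study the intersection form on its boundary, and finally restrict to a surface.

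\subsection{Choosing a compactification}

The next statement is the orthogonality estimate of \cite[Theorem 4.1]{BDPP13}, adapted to our situation.

\begin{proposition} \label{prop:fujita}
For every $\epsilon>0$ there is a birational morphism $X' \to X$ from a normal projective variety, which is an isomorphism over $U$, and a nef $\QQ$-Cartier divisor $P=H+\Psi$ on $X'$ such that:
\begin{enumerate}
\item $0 \leq \Psi \leq cD$, and $H+tP$ is ample for all $t>0$.
\item $1 \leq H^{n} \leq P \cdot H^{n-1} \leq \cdots \leq P^{n} \leq v$.
\item $D \cdot P^{n-1} \leq \epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X'$ be the normalized blow-up of the base ideal of $|m(H+cD)|$. Let $F$ be the fixed divisor on $X'$ and put $P=H+cD-\frac{1}{m}F$. Since $|mH|$ is basepoint free we have $0 \leq F \leq mcD$, and $X' \to X$ is an isomorphism over $U$. The divisor $mP$ is basepoint free and ample over $X$. This proves (1). Then (2) follows because $H$ and $P$ are nef and $H \leq P \leq H+cD$.

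Fujita's approximation theorem (\cite[Theorem 11.4.4]{Lazarsfeld04}, and \cite{Takagi07} in characteristic $p$) lets us choose $m$ so that $P^{n}$ is as close to $v$ as we like. For rational $0<\tau \leq 1$, write $P+\tau D$ as the difference of the nef divisors $P+\tau H$ and $\tau(H-D)$. We apply Siu's inequality \cite[Theorem 2.2.15]{Lazarsfeld04}, whose proof works in any characteristic:
\begin{align*}
v \geq \vol(P+\tau D) & \geq (P+\tau H)^{n}-n\tau (P+\tau H)^{n-1} \cdot (H-D) \\
& \geq P^{n}+n\tau\, D \cdot P^{n-1}-n2^{n}v\tau^{2}.
\end{align*}
The last step uses $0 \leq P^{i} \cdot H^{n-1-i} \cdot (H-D) \leq v$. We obtain (3) by first taking $\tau$ small and then taking $v-P^{n}$ small.
\end{proof}

\subsection{The intersection form on the boundary}

Fix an integer $t \geq 2^{n+3}v$ and define
\[
C_{1}=(c+1)(c+2), \qquad C_{2}=C_{1}^{n-1}(2v+1), \qquad \epsilon=\frac{1}{8t^{n-2}C_{2}}.
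\]
Apply Proposition \ref{prop:fujita} with this $\epsilon$ and put $A=H+tP$.

The boundary components of $X'$ need not be $\QQ$-Cartier. By \cite[Theorem 7.3]{deJong96} there is a smooth projective alteration of $X'$, with a finite group of automorphisms over $X'$, such that the function field of the quotient $Z$ is purely inseparable over $k(X')$. The variety $Z$ is normal, projective and $\QQ$-factorial. We divide all intersection numbers on $Z$ by the degree of $Z \to X'$, so that Proposition \ref{prop:fujita}.(2) and (3) remain true on $Z$.

\begin{proposition} \label{prop:key}
Let $\Phi$ be an effective $\QQ$-divisor on $Z$ supported on the pullback of $D$. If $\Phi^{2} \cdot A^{n-2} \geq 0$, then $\Phi \cdot A^{n-1}=0$.
\end{proposition}

\begin{proof}
On $Z$ write $D=\sum E_{i}$, where the $E_{i}$ are positive multiples of distinct prime divisors. Write $\Phi=\sum \phi_{i}E_{i}$ with $\phi_{i} \geq 0$. For $0 \leq j \leq n-1$ we define an $L^{1}$ norm and a squared $L^{2}$ norm:
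\[
\ell_{j}=\sum_{i} \phi_{i}\, E_{i} \cdot P^{j} \cdot H^{n-1-j}, \qquad \mu_{j}=\sum_{i} \phi_{i}^{2}\, E_{i} \cdot P^{j} \cdot H^{n-1-j}.
\]
For $0 \leq j \leq n-2$ we set
\[
T_{j}=P^{j} \cdot H^{n-2-j}, \qquad q_{j}=\Phi^{2} \cdot T_{j}, \qquad r_{j}=2\ell_{j+1}^{2}-q_{j}.
\]
Finally put $R=r_{0}+\cdots+r_{n-2}$.

\medskip
\noindent \emph{Step 1: the Hodge index theorem.} We claim that
\begin{equation} \label{eq:hodge}
\ell_{j}^{2} \leq 2v\, r_{j} \qquad \text{for } 0 \leq j \leq n-2.
\end{equation}
In particular each $r_{j}$ is nonnegative. Consider the form $\langle M,N \rangle=M \cdot N \cdot T_{j}$ on divisors. Put $\alpha=\langle P,P \rangle$ and $\beta=\langle H,P \rangle$, so that $1 \leq \beta \leq \alpha \leq v$. Since $T_{j}$ is a product of nef classes, the form is negative semidefinite on $P^{\perp}$. Write
\[
\Phi=\frac{\ell_{j+1}}{\alpha}P+\Phi', \qquad H=\frac{\beta}{\alpha}P+H', \qquad \Phi',H' \in P^{\perp}.
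\]
Then $-\langle \Phi',\Phi' \rangle=\ell_{j+1}^{2}/\alpha-q_{j}$ and $-\langle H',H' \rangle \leq \beta^{2}/\alpha \leq v$. We have $\ell_{j}=\frac{\beta}{\alpha}\ell_{j+1}+\langle \Phi',H' \rangle$, so Cauchy--Schwarz on $P^{\perp}$ gives
\[
\ell_{j}^{2} \leq 2\ell_{j+1}^{2}+2v\left(\frac{\ell_{j+1}^{2}}{\alpha}-q_{j}\right) \leq 2v\,(2\ell_{j+1}^{2}-q_{j}).
\]

\medskip
\noindent \emph{Step 2: the $L^{2}$ estimate.} We claim that
\begin{equation} \label{eq:cln}
\mu_{j+1} \leq C_{1}(\mu_{j}+r_{j}) \qquad \text{for } 0 \leq j \leq n-2.
\end{equation}
Consider the divisor
\[
G=(c+1)D-\Psi=(c+1)D+H-P.
\]
By Proposition \ref{prop:fujita}.(1) we have $G=\sum g_{i}E_{i}$ with $1 \leq g_{i} \leq c+1$. The numbers $E_{i} \cdot E_{i'} \cdot T_{j}$ are nonnegative for $i \neq i'$. Apply \eqref{eq:zariski} with $G_{i}=g_{i}E_{i}$ and $x_{i}=\phi_{i}/g_{i}$, and then use that $H-D$ is nef:
\[
q_{j} \leq \sum_{i} \frac{\phi_{i}^{2}}{g_{i}}\, E_{i} \cdot G \cdot T_{j} \leq \sum_{i} \frac{\phi_{i}^{2}}{g_{i}}\, E_{i} \cdot \big((c+2)H-P\big) \cdot T_{j} \leq (c+2)\mu_{j}-\frac{\mu_{j+1}}{c+1}.
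\]
Since $-q_{j} \leq r_{j}$, this proves \eqref{eq:cln}.

\medskip
\noindent \emph{Step 3: the first and last norms.} If $E_{i}$ is exceptional over $X$, then $E_{i} \cdot H^{n-1}=0$. Otherwise $E_{i}$ dominates a component of $D \subset X$. It is the only $E_{i}$ to do so, because $k(Z)/k(X)$ is purely inseparable and $X$ is normal. The projection formula then gives $E_{i} \cdot H^{n-1} \geq 1$. It follows that $\mu_{0} \leq \ell_{0}^{2} \leq 2vr_{0}$. Iterating \eqref{eq:cln} yields
\[
\mu_{n-1} \leq C_{1}^{n-1}(\mu_{0}+R) \leq C_{2}R.
\]
By Cauchy--Schwarz and Proposition \ref{prop:fujita}.(3),
\begin{equation} \label{eq:top}
\ell_{n-1}^{2} \leq (D \cdot P^{n-1})\, \mu_{n-1} \leq \epsilon C_{2}R=\frac{R}{8t^{n-2}}.
\end{equation}

\medskip
\noindent \emph{Step 4: summing up.} With $b_{j}=\binom{n-2}{j}$ we have
\[
\Phi^{2} \cdot A^{n-2}=\sum_{j=0}^{n-2} b_{j}t^{j}\big(2\ell_{j+1}^{2}-r_{j}\big).
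\]
For $j \leq n-3$, inequality \eqref{eq:hodge} and our choice of $t$ give
\[
2b_{j}t^{j}\ell_{j+1}^{2} \leq 4v\,b_{j}t^{j}r_{j+1} \leq \tfrac{1}{2}\,b_{j+1}t^{j+1}r_{j+1}.
\]
Using \eqref{eq:top} for the remaining term, we conclude that
\[
\Phi^{2} \cdot A^{n-2} \leq 2t^{n-2}\ell_{n-1}^{2}-\tfrac{1}{2}R \leq -\tfrac{1}{4}R.
\]
If the left side is nonnegative, then every $r_{j}$ vanishes. By \eqref{eq:hodge} and \eqref{eq:top} every $\ell_{j}$ vanishes, and so $\Phi \cdot A^{n-1}=0$.
\end{proof}

\subsection{Cutting down to a surface}

We use Bertini's irreducibility theorem in the form \cite[Th\'eor\`eme 6.3]{Jouanolou83}: for a morphism from a variety to projective space whose image has dimension at least $2$, the preimage of a general hyperplane is irreducible.

\begin{proof}[Proof of Theorem \ref{theo:surface}:]
Embed $X' \subset \PP^{N}$ by a multiple of $A$. For $a \gg 0$, the forms of degree $a$ that vanish on $\Sigma$ embed the blow-up of $X'$ along $\Sigma$. Let $S \subset X'$ be cut out by $n-2$ general such forms. By Bertini's theorems $S$ is irreducible and $V=S \cap U$ is smooth. The preimage of $S \setminus \Sigma$ in $Z$ is also an irreducible surface, and we let $S_{Z}$ be its closure.

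Choose a smooth projective compactification $\overline{V}$ of $V$ that maps to $S$. Choose a resolution $W \to S_{Z}$ that also maps to $\overline{V}$. On each of these surfaces we call the preimage of $D$ the boundary. Pullback from $\overline{V}$ to $W$ multiplies intersection numbers by a positive constant. It therefore suffices to show that the boundary of $W$ is negative definite.

Let $F_{i}=\Supp(E_{i})$, and let $I$ be the set of indices such that the image of $F_{i}$ in $X'$ has dimension at least $n-2$. If $i \notin I$, then $F_{i}$ is disjoint from $S_{Z}$. If the image has dimension $n-1$, then $F_{i} \cap S_{Z}$ is an irreducible curve by Bertini. If it has dimension $n-2$, then $F_{i} \cap S_{Z}$ is a nonempty union of general fibers of $F_{i}$ over its image. In this last case the irreducible components are algebraically equivalent, as one sees from the Stein factorization of the normalization of $F_{i}$. So for each $i \in I$ the components of $F_{i} \cap S_{Z}$ have the same numerical class.

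The boundary is disjoint from the preimage of $\Sigma$. Hence there is a constant $\kappa>0$ such that
\[
\Phi|_{W} \cdot \Theta|_{W}=\kappa\, \Phi \cdot \Theta \cdot A^{n-2}
\]
for every divisor $\Phi$ supported on the boundary of $Z$ and every divisor $\Theta$ on $Z$.

We claim that the matrix $(F_{i} \cdot F_{j} \cdot A^{n-2})_{i,j \in I}$ is negative definite. Let $\Phi$ be an effective combination of these $F_{i}$ with $\Phi^{2} \cdot A^{n-2} \geq 0$. By Proposition \ref{prop:key}, the divisor $\Phi|_{W}$ is orthogonal to the big and nef divisor $A|_{W}$. It has nonnegative square, so it is numerically trivial by the Hodge index theorem. Being effective, it is zero, and thus $\Phi=0$. The claim follows from Lemma \ref{lemm:zariski}.(1).

By Lemma \ref{lemm:zariski}.(3) there is a divisor $\Theta=\sum_{i \in I} x_{i}F_{i}$ with all $x_{i}>0$ such that $\Theta \cdot F_{i} \cdot A^{n-2}<0$ for all $i \in I$. It has negative degree on every boundary curve of $S_{Z}$. Now $\Theta|_{W}$ is effective and its support is the whole boundary of $W$. It has degree zero on the boundary curves contracted by $W \to S_{Z}$, and negative degree on the others. Every connected component of the boundary of $W$ contains a curve of the second kind, since the boundary of the normalization of $S_{Z}$ has pure dimension one. We conclude by Lemma \ref{lemm:zariski}.(2).
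\end{proof}

\begin{remark} \label{rema:generic}
Proposition \ref{prop:key} is unaffected by extending the ground field. Thus the proof also applies to the geometric generic intersection of $n-2$ hypersurfaces of degree $a$.
\end{remark}

\section{Existence of complete curves and free curves}

\begin{proof}[Proof of Theorem \ref{theo:complete}:]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{lemm:hartshorne}. Assume (1) and let $\Sigma$ be a finite set. Theorem \ref{theo:surface} gives a surface $V \supset \Sigma$, and Lemma \ref{lemm:artin} gives a smooth complete curve $\Gamma \subset V$ through $\Sigma$. Consider the exact sequence
\[
0 \to N_{\Gamma/V} \to N_{\Gamma/U} \to \cO_{\Gamma}(a)^{\oplus (n-2)} \to 0.
\]
The outer terms are sums of line bundles of positive degree, so $N_{\Gamma/U}$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:free}:]
Let $\pi: W \to U$ be the total space of $T_{U}^{\oplus n}$. It is smooth and quasiprojective of dimension $n+n^{2} \geq 2$. Every line bundle on $W$ is pulled back from $U$, and $\pi_{*}\cO_{W}=\bigoplus_{m} \Sym^{m}(\Omega_{U}^{\oplus n})$. So condition (2) says exactly that $W$ is concave.

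In characteristic $0$, both $\Sym^{m}(\Omega_{U}^{\oplus n})$ and $\Omega_{U}^{\otimes m}$ are direct sums of Schur functors of $\Omega_{U}$. The same ones occur in each, namely those indexed by partitions of $m$ with at most $n$ parts. Thus (2) and (3) are equivalent.

(1) $\implies$ (2): Let $s: C \to U$ be $1$-free. For $x \in C$ the bundle $s^{*}T_{U}(-x)$ is globally generated, so $s^{*}T_{U}$ is ample. Compose $s$ with the zero section of $\pi$. The pullback of $T_{W}$ is then $s^{*}T_{U}^{\oplus (n+1)}$, and Lemma \ref{lemm:hartshorne} shows that $W$ is concave.

(2) $\implies$ (1): Choose a point $w_{0}$ on the zero section of $W$ and a point $w_{1} \in W$ given by a basis of a tangent space of $U$. Theorem \ref{theo:surface} gives a smooth surface $V \subset W$ with negative definite boundary that contains $w_{0}$ and $w_{1}$.

Spread out $U$, the map $V \to W$, the points $w_{0},w_{1}$, and a smooth compactification of $V$ with its boundary curves, over a finitely generated subring $\Lambda \subset k$. After inverting an element of $\Lambda$ we may assume the following:
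\begin{itemize}
\item the model $\mathcal{U}$ of $U$ is smooth over $\Lambda$;
\item every geometric fiber of the model of $V$ is a smooth irreducible surface with negative definite boundary;
\item $w_{1}$ is a basis in every fiber.
\end{itemize}

Take a geometric point $\Lambda \to \Fbar$ over a maximal ideal, and let $U_{0}$ and $V_{0}$ be the corresponding fibers. By Lemma \ref{lemm:artin} there is a smooth complete irreducible curve $\Gamma \subset V_{0}$ through $w_{0}$ and $w_{1}$. Let $g$ be its genus. The map from $\Gamma$ to the total space of $T_{U_{0}}^{\oplus n}$ consists of a morphism $s: \Gamma \to U_{0}$ and $n$ sections of $s^{*}T_{U_{0}}$. These sections vanish at $w_{0}$ and form a basis at $w_{1}$. They therefore define an injection
\[
\cO_{\Gamma}(w_{0})^{\oplus n} \to s^{*}T_{U_{0}}.
\]

Fix $r \geq 0$ and choose $e$ with $p^{e} \geq 2g+r$. Let $s': \Gamma' \to U_{0}$ be obtained by precomposing $s$ with the relative Frobenius $\Gamma' \to \Gamma$ of degree $p^{e}$. The curve $\Gamma'$ has genus $g$. The bundle $s'^{*}T_{U_{0}}$ contains a full rank subsheaf that is a sum of line bundles of degree $p^{e}$. For any quotient bundle of rank $\rho$, the sum of some $\rho$ of these line bundles injects into it, so its slope is at least $p^{e}$. Thus $s'$ is $r$-free. We also have $H^{1}(\Gamma',s'^{*}T_{U_{0}})=0$.

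It remains to lift $s'$, which we do as in \cite[Theorem 3.2]{JLR25}. Let $\mathcal{M}$ be the stack over $\Lambda$ of morphisms from smooth projective genus $g$ curves to $\mathcal{U}$. It is algebraic and locally of finite type. Deformations of curves are unobstructed, so the vanishing of $H^{1}$ shows that $\mathcal{M} \to \Spec(\Lambda)$ is smooth at $s'$. Being $r$-free is an open condition, by semicontinuity of Harder--Narasimhan slopes. Since smooth morphisms are open, the $r$-free locus meets the generic fiber and therefore has a $k$-point. This is an $r$-free curve of genus $g$ in $U$, and $g$ does not depend on $r$.

Finally, suppose $s: C \to U$ is $1$-free and let $M$ be the component of $\operatorname{Mor}(C,U)$ containing it. The evaluation map $C^{2} \times M \to C^{2} \times U^{2}$ is dominant by \cite[Proposition 2.7]{JLR25}. By \cite[Theorem 6.1]{JLR25}, this dominance implies that $\pi_{1}^{et}(U)$ is finite, and likewise the topological fundamental group when $k=\mathbb{C}$.
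\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:slope}:]
Put $U=X \setminus D$. Line bundles on $U$ extend to $X$, and every vector bundle on $X$ embeds in a sum of ample line bundles. So $D$ has numerical dimension zero if and only if $U$ is concave. In that case every vector bundle on $X$ has a finite-dimensional space of sections over $U$.

Suppose $U$ contains a $1$-free curve. Then $U$ is concave by Lemma \ref{lemm:hartshorne}. The class $\alpha$ of the curve is nef and satisfies $D \cdot \alpha=0$. It has $\mu^{min}_{\alpha}(T_{X})>0$ by \cite[Proposition 2.7 and Lemma 2.8]{JLR25}.

Conversely, suppose $D$ and $\alpha$ are as in the statement, and let $L$ be a line bundle on $X$. Maximal slopes are additive under tensor products \cite{GKP16}, so for every $j$ we have
\[
\mu^{max}_{\alpha}\big(\Omega_{X}^{\otimes m} \otimes L(jD)\big)=L \cdot \alpha-m\,\mu^{min}_{\alpha}(T_{X}).
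\]
This is negative for $m \gg 0$, independently of $j$. Thus $H^{0}(U,\Omega_{U}^{\otimes m} \otimes L)$ vanishes for large $m$ and is finite-dimensional for each $m$. We conclude by Theorem \ref{theo:free}.
\end{proof}

\section{Finite generation of fundamental groups}

Example \ref{exam:hironaka} shows that Theorem \ref{theo:fg} cannot always be proved by mapping a complete curve to $U$. Instead we transfer each cover of $U$ to a tame cover of an auxiliary curve whose genus and number of branch points are bounded. We use formal patching in the style of \cite{HS99} together with the following theorem.

\begin{theorem}[Katz--Gabber, {\cite[Theorem 1.4.1]{Katz86}}] \label{theo:kg}
Let $G$ be a finite group. Every $G$-torsor over $k((u))$ extends to a $G$-torsor over $\Spec k[u,u^{-1}]$ that is tamely ramified at $u=\infty$.
\end{theorem}

The same two tools were combined by Sa\"idi \cite{Saidi19} to compactify covers of formal fibers of curves.

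\begin{proof}[Proof of Theorem \ref{theo:fg}:]
The result is classical in characteristic $0$ and for projective varieties \cite{SGA1}, and a concave curve is projective. So we assume that $k$ has characteristic $p$ and that $\dim U \geq 2$.

By Remark \ref{rema:generic}, the geometric generic complete intersection surface $V$ has the form $S \setminus B$, with $S$ smooth and projective and $B$ negative definite. Let $C$ be the geometric generic hyperplane section of $S$ and put $C^{\circ}=C \setminus B$. By Bertini's theorem, every connected finite \'etale cover of $U$ stays connected over $C^{\circ}$. From now on $k$ denotes the algebraically closed field over which $C$ is defined. We may assume that $B$ is nonempty.

It suffices to bound the number of generators of an arbitrary finite quotient $G$ of $\pi_{1}^{et}(U)$. Such a quotient gives a $G$-torsor on $V$ that is connected over $C^{\circ}$.

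\medskip
\noindent \emph{Step 1: a curve that does not depend on $G$.} By \cite[Corollary 6.12]{Artin70}, the connected components $B_{j}$ of $B$ can be contracted to points of a normal algebraic space. Let $A_{j}$ be the complete local rings at these points. Let $S_{j} \to \Spec(A_{j})$ be the resolutions obtained from $S$ by base change. The punctured spectrum of $A_{j}$ maps to $V$.

By Lemma \ref{lemm:zariski}.(3) there is an effective divisor $Z_{j}$ supported on $B_{j}$ such that $-Z_{j}$ is ample over $A_{j}$. For $m \gg 0$, a general section of $\cO_{S_{j}}(-mZ_{j}-C)$ vanishes along curves that are transverse to $B_{j}$ and disjoint from $C$. View this section as an element $f_{j}$ of the maximal ideal of $A_{j}$. The ring $A_{j}/f_{j}$ is generically reduced and Cohen--Macaulay, hence reduced. Its branches include the formal germs of $C$ at the points of $C \cap B_{j}$.

For each of the remaining branches take a copy of $\PP^{1}$, and identify the normalization of the branch with the formal neighborhood of $0$. Let $s$ be the total number of these copies. Each $A_{j}/f_{j}$ has finite codimension in its normalization. So we can pinch the disjoint union of $C$ and the $s$ lines to obtain a reduced connected projective curve $C_{0}$ with points $x_{j}$ such that
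\[
\widehat{\cO}_{C_{0},x_{j}}=A_{j}/f_{j}, \qquad C_{0} \setminus \{x_{j}\}_{j}=C^{\circ} \sqcup \bigsqcup_{i=1}^{s}(\PP^{1} \setminus \{0\}).
\]
Let $g$ be the arithmetic genus of $C_{0}$. Choose a finite generically \'etale morphism $z: C_{0} \to \PP^{1}$ with $z(x_{j})=0$ for all $j$, and lift $z$ to an element of each $A_{j}$. Put $R=k[[f]]$. Sending $f$ to $f_{j}$ makes $A_{j}$ a finite free $R[[z]]$-algebra.

\medskip
\noindent \emph{Step 2: patching.} Pull the $G$-torsor back to the punctured spectrum of $A_{j}$, and let $A_{j}'$ be the normalization of $A_{j}$ in it. This ring is normal of dimension $2$, so it is also finite and free over $R[[z]]$.

We next define a smooth $G$-cover $Y_{0}$ of $C_{0} \setminus \{x_{j}\}_{j}$. Over $C^{\circ}$ we restrict the given torsor. Over a copy of $\PP^{1} \setminus \{0\}$ we extend the torsor on the corresponding punctured branch by Theorem \ref{theo:kg}, and normalize at $\infty$. By construction, the restriction of $Y_{0}$ to the punctured branches at $x_{j}$ is identified $G$-equivariantly with $\Spec (A_{j}'/f)[z^{-1}]$.

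Put $R_{N}=R/f^{N}$. The finite free $R_{N}((z))$-algebra $(A_{j}'/f^{N})[z^{-1}]$ is \'etale, since this is true modulo $f$. It is therefore canonically isomorphic to $(A_{j}'/f)[z^{-1}] \otimes_{k} R_{N}$. By \cite{BL95} we can glue the following data to a finite locally free algebra on $\PP^{1}_{R_{N}}$:
\begin{itemize}
\item away from $z=0$, the constant deformation $Y_{0} \otimes_{k} R_{N}$;
\item over $R_{N}[[z]]$, the product of the rings $A_{j}'/f^{N}$ and the completions of $Y_{0} \otimes_{k} R_{N}$ at its points over $z=0$.
\end{itemize}
These algebras are compatible as $N$ varies. Grothendieck's existence theorem gives a finite flat scheme $\mathcal{Y} \to \PP^{1}_{R}$ with a $G$-action. The same construction for the trivial group gives a flat projective $R$-curve $\mathcal{C}$ with special fiber $C_{0}$, and we obtain a finite $G$-invariant morphism $\mathcal{Y} \to \mathcal{C}$. On completions at $x_{j}$ this morphism is $A_{j} \to A_{j}'$. At all other closed points it is the constant deformation of $Y_{0} \to C_{0}$.

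\medskip
\noindent \emph{Step 3: the generic fiber.} Let $K=k((f))$. The description of the completed local rings shows that $\mathcal{Y}$ is normal. It also shows that $\mathcal{Y}_{K} \to \mathcal{C}_{K}$ is a $G$-torsor outside $s$ smooth points that specialize to the points $\infty$, and that it is tamely ramified at those. Here we use that $A_{j} \to A_{j}'$ is a $G$-torsor away from the closed point.

The special fiber of $\mathcal{Y}$ is connected. Indeed, its part over $C^{\circ}$ is connected. The closure of that part contains all points over the $x_{j}$, because $G$ acts transitively on each of these fibers. Every other component passes through one of these points.

Thus $\mathcal{Y}$ is connected and normal, hence irreducible. By Hensel's lemma $\mathcal{Y}_{K}$ has a smooth $K$-point, so it is geometrically irreducible. Consequently $G$ is a quotient of the tame fundamental group of the normalization of $\mathcal{C}_{\overline{K}}$ with $s$ points removed. This normalization has genus at most $g$. By \cite[Expos\'e XIII, Corollaire 2.12]{SGA1}, $G$ is generated by $2g+s$ elements. The numbers $g$ and $s$ were fixed in Step 1, so this completes the proof.
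\end{proof}

We finish with an application to smooth loci of non-projective spaces, where hyperplane sections are unavailable.

\begin{corollary}
Let $X$ be a proper normal irreducible algebraic space of dimension at least $2$ over $k$, and let $Z \subset X$ be closed of codimension at least $2$. Then $\pi_{1}^{et}(X \setminus Z)$ is topologically finitely generated. If $k=\Fbar$, the complete curves in $X^{sm} \setminus Z$ are Zariski dense in $X$.
\end{corollary}

\begin{proof}
By Chow's lemma and normality, there is a smooth quasiprojective open subset $U \subset X \setminus Z$ whose complement in $X$ has codimension at least $2$. Line bundles on $U$ push forward to coherent sheaves on $X$, so $U$ is concave. The map $\pi_{1}^{et}(U) \to \pi_{1}^{et}(X \setminus Z)$ is surjective. Now apply Theorem \ref{theo:fg} and Theorem \ref{theo:complete}.
\end{proof}

\begin{thebibliography}{CHMS14}

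\bibitem[Art62]{Artin62}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Art70]{Artin70}
M.~Artin, \emph{Algebraization of formal moduli II: existence of modifications}, Ann. of Math. \textbf{91} (1970).

\bibitem[BL95]{BL95}
A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I \textbf{320} (1995).

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[CDP15]{CDP15}
F.~Campana, J.-P.~Demailly and T.~Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, in Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{417} (2015).

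\bibitem[CHMS14]{CHMS14}
P.~Cascini, C.~Hacon, M.~Musta\c{t}\u{a} and K.~Schwede, \emph{On the numerical dimension of pseudo-effective divisors in positive characteristic}, Amer. J. Math. \textbf{136} (2014).

\bibitem[CT26]{CT26}
J.-C.~Chen and H.-H.~Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

\bibitem[dJ96]{deJong96}
A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), no.~2.

\bibitem[HS99]{HS99}
D.~Harbater and K.~Stevenson, \emph{Patching and thickening problems}, J. Algebra \textbf{212} (1999).

\bibitem[Har68]{Hartshorne68}
R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968).

\bibitem[Har77]{Hartshorne77}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

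\bibitem[Jou83]{Jouanolou83}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[JLR25]{JLR25}
E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Free curves and fundamental groups}, with an appendix by A.~J.~de Jong, arXiv:2510.27031.

\bibitem[Kat86]{Katz86}
N.~Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier \textbf{36} (1986).

\bibitem[Laz04]{Lazarsfeld04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LT26]{LT26}
B.~Lehmann and S.~Tanimoto, \emph{Fano orbifolds admit free Campana curves}, arXiv:2609.37513.

\bibitem[MB89]{MB89}
L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I, II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[Nak04]{Nakayama04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

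\bibitem[NR98]{NR98}
T.~Napier and M.~Ramachandran, \emph{The $L^{2}$ $\bar{\partial}$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem[Rum86]{Rumely86}
R.~Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986).

\bibitem[Sa\"i19]{Saidi19}
M.~Sa\"idi, \emph{On \'etale fundamental groups of formal fibres of $p$-adic curves}, arXiv:1909.08992.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Tak07]{Takagi07}
S.~Takagi, \emph{Fujita's approximation theorem in positive characteristics}, J. Math. Kyoto Univ. \textbf{47} (2007).

\bibitem[Xu26]{Xu26}
Z.~Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\end{thebibliography}

\end{document}
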